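\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Oi}{O(T^{-\infty})}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\begin{document}
\title{Optimal initial conditions for monostable reaction-diffusion equations:\\ Crystallisation and existence on the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the initial conditions $0\le u_0\le 1$ of given mass that maximise the integral at time $T$ of the solution of $\partial_tu-\Delta u=f(u)$ in $\R^N$. Our main result is that, when $f$ is monostable with a weak Allee effect, the maximisers crystallise as $T\to\infty$. They split into exponentially many small droplets of asymptotically equal mass, and near a typical droplet these occupy the sites of a lattice with an explicit spacing. The lattice is a multiple of $\Z$ on the line and is triangular in the plane. In dimensions $8$ and $24$, under a condition that holds for all cubic non-linearities of this type, it is $E_8$ and the Leech lattice. The proof combines an expansion of the solution with exponential precision and a rigidity theorem for non-negative measures with a spectral gap. We also prove that maximisers exist and are compactly supported, for every dimension, mass and time, as soon as $f''(0)>0$. This last result includes the bistable case.
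\end{abstract}

\section{Introduction}
\subsection{Scope of the article}
This article is concerned with the shape of the optimisers in a control problem for semilinear parabolic equations, the control being the initial condition. Optimisers have been identified when the non-linearity is concave and, in dimension one, when it is convex. Theorem \ref{Th:Main} identifies them, for large times, for a class of non-linearities that are neither. Theorem \ref{Th:Ex} establishes their existence on the whole space.

\paragraph{Motivation}
A limited number of individuals is released in a homogeneous habitat, where they diffuse and reproduce. Where should they be placed if the population at a later time is to be as large as possible? Competition calls for spreading them evenly, and cooperation for keeping them together. A population with a weak Allee effect cooperates at low density and competes at high density. We show that the best compromise is an ordered pattern, although neither the equation nor the constraints contain any periodic structure.

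\paragraph{Fragmentation and crystallisation}
Fragmentation is a recurrent phenomenon in the optimisation of population models, both for resources \cite{MRB} and for initial conditions \cite{GRH,AHR,ADHR}. These works show that fragmented configurations can do better than aggregated ones, without determining how the fragments should be arranged. Proving that optimisers select a lattice is the crystallisation problem, for which we refer to the survey \cite{BL}. It has been solved for some interaction energies, see for instance \cite{BPT,CKMRV2} and the recent preprints \cite{OAI,LD}. We are not aware of an earlier result of this kind for the optimal initial condition of an evolution equation.

\subsection{Mathematical setup}
\subsubsection{Statement of the problem}
Let $f\in\mathcal C^2([0,1])$ with $f(0)=f(1)=0$. For $u_0\in L^1(\R^N)$ with $0\le u_0\le1$, let $u$ be the bounded solution of
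\begin{equation}\label{Eq:RD}
\partial_tu-\Delta u=f(u)\quad\text{in }(0,T]\times\R^N,\qquad u(0,\cdot)=u_0,
\end{equation}
and set $\cJ_T(u_0):=\int_{\R^N}u(T,x)\,dx$. Given $m>0$, we consider
\begin{equation}\label{Eq:P}\tag{$\mathbf P$}
V_T(m):=\sup\Big\{\cJ_T(u_0):\ 0\le u_0\le 1,\ \int_{\R^N}u_0=m\Big\}.
\end{equation}

\subsubsection{Related works}
In a bounded domain with Neumann conditions, this problem was introduced by Nadin and Toledo Marrero \cite{NT}. They proved that maximisers exist, and that the constant datum is optimal when $f$ is concave. A version with advection is treated in \cite{AE}. Mazari, Nadin and Toledo Marrero \cite{MNT} showed that, on an interval, a single block at an endpoint is optimal when $f$ is convex. For general $f$, they showed that $f''(u_0)\le0$ almost everywhere in the interior of the singular arc $\{0<u_0<1\}$. Second order conditions that need no regularity of the singular arc were then developed in \cite{MN}, and the minimal mass leading to invasion was studied in \cite{N}. Rearrangement methods have a limited reach here: the mass concentration comparison fails for bistable and monostable non-linearities \cite{ADHR}.

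Two questions raised in \cite{MNT} are our starting point. The first is to characterise the optimisers for monostable non-linearities that are not concave, such as $u(1-u)(u+\frac14)$, which is explored there numerically in the plane \cite[Sections 4.2.2 and 5.2]{MNT}. The second is the problem on the whole line, where even existence was left open \cite[Section 5.4]{MNT}.

\subsection{Main results of the paper}
\subsubsection{Crystallisation of the maximisers}
We assume that
\begin{equation}\label{Eq:H}\tag{$\mathbf H$}
\begin{gathered}
f\in\mathcal C^3([0,1]),\quad f(0)=f(1)=0,\quad f>0\text{ in }(0,1),\quad f'(0)=1,\\
f''>0\text{ in }[0,\eta)\ \text{ and }\ f''<0\text{ in }(\eta,1]\ \text{ for some }\eta\in(0,1).
\end{gathered}
\end{equation}
Any positive value of $f'(0)$ reduces to $1$ by a change of units. The ratio $f(u)/u$ increases and then decreases, so there is a unique $u_*\in(\eta,1)$ with $f(u_*)=u_*$, and $f'(u_*)<1$. Define
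\[
\varphi'=f(\varphi),\quad\varphi(0)=u_*,\qquad \beta:=\lim_{t\to-\infty}e^{-t}\varphi(t)\in(0,u_*),\qquad\rho:=\beta e^{-T},
\]
and the dispersion function
\[
D(s):=\int_{-\infty}^0f(\varphi(t))\,f''(\varphi(t))\,e^{-st}\,dt,\qquad 0\le s<1.
\]
We have $D(0)=f'(u_*)-1<0$ and $D(s)\to+\infty$ as $s\to1$. If $\varphi(t_\eta)=\eta$, then $e^{st_\eta}D(s)$ has a positive derivative. Hence $D$ has a unique zero $s_0\in(0,1)$, and $D'(s_0)>0$. We set
\[
s_*:=s_0\ \text{ if }N=1,2,\qquad s_*:=\frac2N\ \text{ if }N=8,24,\qquad k:=\sqrt{s_*/2}.
\]
The dual of a lattice $\Gamma$ is $\Gamma^*:=\{\xi:\xi\cdot\Gamma\subset2\pi\Z\}$. The following lattices $\Lambda$ are scaled so that the shortest non-zero vectors of $\Lambda^*$ have length $k$:
\[
\begin{array}{c|c|c|c|c}
N&1&2&8&24\\ \hline
\Lambda&2\pi\sqrt{2/s_0}\;\Z&\text{triangular, spacing }4\pi\sqrt{2/(3s_0)}&8\pi E_8&8\pi\sqrt6\,\Lambda_{24}
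\end{array}
\]
Here $E_8$ and the Leech lattice $\Lambda_{24}$ have covolume one. Let $v$ be the covolume of $\Lambda$, and
\[
\mathcal L:=\Big\{v\sum_{p\in\Lambda}\delta_{Op}:\ O\in O(N)\Big\}.
\]
We fix a bounded distance, denoted by $\operatorname{dist}$, that metrises the vague convergence of non-negative Radon measures. Functions are identified with densities.

\begin{theorem}\label{Th:Main}
Assume \eqref{Eq:H}. Let $N\in\{1,2\}$, or let $N\in\{8,24\}$ and $s_0>2/N$. Fix $m>0$ and, for each $T$, let $u_0^T$ be any maximiser of \eqref{Eq:P}. Then
\begin{equation}\label{Eq:Main}
\int_{\R^N}\operatorname{dist}\Big(\rho^{-1}u_0^T(x+\cdot),\mathcal L\Big)\,u_0^T(x)\,dx\underset{T\to\infty}\longrightarrow0.
\end{equation}
Moreover, $V_T(m)=\frac{u_*}\beta\,me^T\big(1+O(T^{-n})\big)$ for every $n$.
\end{theorem}

\begin{remark}
In words, choose one of the released individuals at random. With probability tending to one, the release around it consists, up to a small error, of point-like droplets of mass $\beta ve^{-T}$ placed on a rotated copy of $\Lambda$. No symmetry or regularity is imposed on the competitors. We check in Section \ref{Se:Cubic} that $s_0>1/2$ for all cubic $f$ satisfying \eqref{Eq:H}, so the theorem applies in all four dimensions to the example of \cite{MNT}.
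\end{remark}

\subsubsection{Existence on the whole space}
\begin{theorem}\label{Th:Ex}
Let $f\in\mathcal C^2([0,1])$ satisfy $f(0)=f(1)=0$ and $f''(0)>0$. For all $N\ge1$, $T>0$ and $m>0$, problem \eqref{Eq:P} has a maximiser, and every maximiser is compactly supported.
\end{theorem}

\begin{remark}
This covers the bistable non-linearities $u(1-u)(u-\theta)$, $0<\theta<1$. Some assumption is needed: if $f(u)<f'(0)u$ in $(0,1]$, then $V_T(m)=e^{f'(0)T}m$ and the supremum is not attained.
\end{remark}

\section{Proof of Theorem \ref{Th:Main}}
\subsection{Notations, plan of the proof and first reduction}
\paragraph{Plan of the proof}
We first show that most of the mass of a maximiser lies in large cubes where the solution is almost constant at time $T$. In such a cube, a Fourier mode $\xi$ of the datum contributes to $\cJ_T$ with a weight proportional to $D(2|\xi|^2)e^{-2|\xi|^2T}$. This weight is negative at low frequencies. If $N\le2$, it forces a spectral gap in $\{|\xi|<k\}$ and rewards spectral mass on the sphere $\{|\xi|=k\}$. If $N=8,24$, a larger gain, of order $e^{-2T/N}$, comes from the very early growth inside the droplets, and it rewards heavy atoms. In both cases, non-negativity of the datum limits the reward, and only the lattice attains the limit.

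\paragraph{Notations}
We write $P_t=e^{t\Delta}$, $G_t$ for its kernel, $\widehat\psi(\xi)=\int\psi e^{-i\xi\cdot x}dx$, $B_r$ for open balls and $Q_r=(-r,r)^N$. Throughout, $T$ is large and
\[
\tau:=T-t,\qquad\tau_0:=\log^2T,\qquad A:=2N+10,\qquad L:=T^A.
\]
Constants never depend on $T$, on the maximiser or on the location in space. A quantity is $\Oi$ if it is $O(T^{-n})$ for every $n$. It is \emph{negligible} if it is $O(e^{-cT^2})$ for some $c>0$. Any two solutions of \eqref{Eq:RD} satisfy
\begin{equation}\label{Eq:Lip}
(u-u')_+(t)\le e^{Ct}P_t(u_0-u_0')_+.
\end{equation}

Set $U(z):=\varphi(\log z)$ and $U(0):=0$. Then
\begin{equation}\label{Eq:U}
zU'=f(U),\qquad z^2U''=f(U)(f'(U)-1).
\end{equation}
Thus $U'$, $U''$ and $zU'''$ are bounded, and $U(z)=\beta z+O(z^2)$, $U''(z)=\beta^2f''(0)+O(z)$ as $z\to0$. The ratio $U(z)/z$ increases in $(0,1)$ and decreases in $(1,\infty)$, and $U''(1)<0$. Hence
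\begin{equation}\label{Eq:W}
W(z):=u_*z-U(z)\ge c\min\{z,(z-1)^2\}.
\end{equation}

We write initial conditions as $u_0=\rho\nu$, and put $y(t):=P_t\nu$ and $w:=e^{-\tau}y$. The solution of the equation linearised at $0$ is then $\beta w$. We say that $\nu$ is \emph{tame} if $0\le\rho\nu\le1$ and $\int_q\nu\le CT^N$ for every unit cube $q$. In that case
\begin{equation}\label{Eq:Sup}
y(t)\le\min\big\{\rho^{-1},\,CT^N(1+t^{-N/2})\big\},
\end{equation}
so that $\int_0^{T-\tau_0}\sup_xw\,dt=\Oi$. Since $|f(u)/u-1|\le Cu$, the maximum principle gives $|\log(u/\beta w)|\le C\int_0^t\sup_xu$. A continuity argument yields, for tame $\nu$,
\begin{equation}\label{Eq:Lin}
u=\beta w\,(1+\Oi)\ \text{ for }t\le T-\tau_0,\qquad\int_0^{T-\tau_0}\sup_x(u+w)\,dt=\Oi.
\end{equation}

\paragraph{Reduction to almost constant solutions}
In the rest of this subsection, $\rho\nu$ is a maximiser and $M:=\int\nu=m/\rho$.

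\begin{lemma}\label{Le:Tame}
The function $\nu$ is tame, and $V_T(m)\ge u_*M(1-\Oi)$.
\end{lemma}
\begin{proof}
We use that $V_T$ is superadditive and $V_T(\mu)\ge e^T\mu$, see \eqref{Eq:Super} below. Remove the mass $\mu$ that $u_0$ has in a unit cube $q$. By \eqref{Eq:Lip}, $\cJ_T$ decreases by at most $\int\min\{1,e^{CT}P_T\one_q\}\le CT^N$. Hence $V_T(m)\ge V_T(m)-CT^N+e^T\mu$, which proves the first claim.

Next, take the datum equal to $\varphi(-T)=\rho(1+O(e^{-T}))$ on a cube of volume $m/\varphi(-T)$, and to $0$ elsewhere. By \eqref{Eq:Lip}, $u_*-u(T)$ is negligible at the points of the cube at distance at least $T^2$ from its boundary. The side of the cube is exponentially large, and the second claim follows.
\end{proof}

\begin{proposition}\label{Pr:Global}
We have $V_T(m)=u_*M(1+\Oi)$ and
\[
E:=\int_{\R^N}W(y(T))=\Oi M.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: slow variation of $y$.} Let $Y:=P_{2T}\nu$ and $R:=T^{1/4}$, so that $Y\le CT^N$ and $\int Y=M$. Fix $x$, and let $(t,x')$ lie in the cylinder $\{0\le\tau\le R^2,\ |x'-x|\le R\}$. If $|x''-x|\le T^{0.51}$, then $G_t(x'-x'')/G_T(x-x'')=1+O(T^{-0.24})$. Otherwise both kernels are $\Oi G_{2T}(x-x'')$. Therefore
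\begin{equation}\label{Eq:Har}
|y(t,x')-y(T,x)|\le T^{-1/5}y(T,x)+\Oi Y(x).
\end{equation}
On the same cylinder, $|\partial_t^i\nabla^jy|\le C_{ij}T^{-i-j/2}Y(x)$. So $y-1$ differs there by at most $C_nT^{-n/4}Y(x)$ from its Taylor polynomial at $(T,x)$ of parabolic degree less than $n$. This polynomial solves the heat equation, hence is determined by its values at $t=T$. Let $\operatorname{osc}(x)$ be the supremum of $|y(t,x')-y(T,x)|$ over $0\le\tau\le2\tau_0$, $|x'-x|\le\tau_0$. Rescaling by $R$ and using the equivalence of norms in finite dimension, we get
\begin{equation}\label{Eq:Osc}
\operatorname{osc}(x)\le C_n\frac{\tau_0}R\Big(\fint_{x+B_R}(y(T)-1)^2\Big)^{1/2}+C_nT^{-n/4}Y(x).
\end{equation}

\emph{Step 2: a supersolution.} Let $p:=\max\{2,\max f'\}$, $t_1:=T-\tau_0$ and
\[
\bar y(t):=\big(P_{t-t_1}[y(t_1)^p]\big)^{1/p}\ge y(t).
\]
Then $\partial_t\bar y-\Delta\bar y=(p-1)|\nabla\bar y|^2/\bar y$. For $z=(1+\varepsilon)e^{-\tau}\bar y$, \eqref{Eq:U} gives
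\[
(\partial_t-\Delta)U(z)-f(U(z))=\frac{U'(z)}z\big(p-f'(U(z))\big)|\nabla z|^2\ge0.
\]
By \eqref{Eq:Lin}, $U(z)\ge u$ at time $t_1$ for some $\varepsilon=\Oi$. Since $U$ is Lipschitz,
\begin{equation}\label{Eq:Upper}
V_T(m)\le u_*M-E+C\int(\bar y-y)(T)+\Oi M.
\end{equation}

\emph{Step 3: absorption.} Fix $n$ and $x$, and write $y,\bar y,Y$ for $y(T,x)$, $\bar y(T,x)$, $Y(x)$. Let $Z$ be a random variable with density $G_{\tau_0}$, and $X:=y(t_1,x+Z)$. Then $\E X=y$, $\|X\|_{L^p}=\bar y$ and $X\le CYe^{|Z|^2/4T}$. Replacing $X$ by $y$ on $\{|Z|>\tau_0\}$ therefore changes its mean and its $L^p$ norm by $\Oi Y$ only. After this change, $|X-y|\le\operatorname{osc}(x)$.

If $y\le T^{-n}Y$, then \eqref{Eq:Har} gives $\bar y\le4T^{-n}Y$. Otherwise it gives $\operatorname{osc}(x)\le2T^{-1/5}y$, and a second order expansion of the $L^p$ norm yields
\[
\bar y-y\le C\operatorname{osc}(x)^2/y+T^{-n}Y.
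\]
If $y\notin[\frac12,2]$, then $\operatorname{osc}(x)^2/y\le CT^{-2/5}W(y)$ by \eqref{Eq:W}. If $y\in[\frac12,2]$, then $\frac13\le y(T)\le3$ on $x+B_R$ by \eqref{Eq:Har}. In that case \eqref{Eq:W} and \eqref{Eq:Osc}, used with a larger $n$, give
\[
\operatorname{osc}(x)^2\le C_nT^{-2/5}\fint_{x+B_R}W(y(T))+T^{-n}Y.
\]
Integrating in $x$, we find $\int(\bar y-y)(T)\le C_nT^{-2/5}E+CT^{-n}M$. So \eqref{Eq:Upper} becomes $V_T(m)\le u_*M-E/2+CT^{-n}M$, and Lemma \ref{Le:Tame} concludes the proof.
\end{proof}

We tile $\R^N$ by the cubes $x_0+Q_L$, $x_0\in2L\Z^N$.

\begin{lemma}\label{Le:Good}
There is a family of at most $2M/|Q_L|$ tiles, called good, outside which the integral of $\nu$ is $o(M)$, and for which, uniformly,
\[
y=1+\Oi\quad\text{on }[T-2\tau_0,T]\times(x_0+Q_{4L}).
\]
\end{lemma}
\begin{proof}
Let $\delta_T:=(E/M)^{1/2}=\Oi$. At most $C\delta_TM$ tiles satisfy $\int_{x_0+Q_{6L}}W(y(T))\ge\delta_T$. Since $\nu$ is tame, they carry a mass $o(M)$.

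For any other tile, $W(y(T))=\Oi$ on $x_0+Q_{5L}$, because this function is $CT^N$-Lipschitz. By \eqref{Eq:W} and connectedness, either $y(T)=\Oi$ or $y(T)=1+\Oi$ on the whole of this cube. In the first case
\[
\int_{x_0+Q_L}\nu\le2\int_{x_0+Q_{2L}}y(T)\le C\int_{x_0+Q_{2L}}W(y(T)),
\]
so these tiles carry a mass at most $CE$. In the second case we call the tile good, and apply \eqref{Eq:Osc}. The bound on the number of good tiles follows from $\int y(T)=M$.
\end{proof}

\subsection{Asymptotic expansion of $u(T)$}
Let $F(u):=f(u)-u$ and $\kappa(\tau):=u_*\big(f'(\varphi(-\tau))-1\big)=O(e^{-\tau})$. For a bounded solution $g$ of the heat equation and a tame $\nu$, we define three functions of $x$:
\begin{gather*}
\cQ[g]:=\frac{\kappa(0)}2g(T)^2+\int_2^T\kappa(\tau)P_\tau\big(|\nabla g(t)|^2\big)dt,\\
\cE[g]:=\int_1^Te^{-\tau}P_\tau\big(g(t)^2\big)dt,\qquad
\cG[\nu]:=\frac{u_*}\rho\int_0^2P_\tau F(\rho P_t\nu)\,dt.
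\end{gather*}
The Cauchy--Schwarz inequality gives $g(T)^2\le P_\tau(g(t)^2)$ and $|\nabla g(t)|^2\le CP_1(g(t-1)^2)$. Hence
\begin{equation}\label{Eq:QE}
|\cQ[g]|+g(T)^2+\int_2^Te^{-\tau}P_\tau\big(|\nabla g(t)|^2\big)dt\le C\cE[g].
\end{equation}
Finally, set $\gamma_T:=T^{-2}e^{-s_*T}$.

\begin{proposition}\label{Pr:Exp}
Let $\nu$ be tame, with $y=1+\Oi$ on $[T-\tau_0,T]\times Q_{4L}$. Let $z=1+\Oi$ be a constant and $g:=y-z$. Then, on $Q_{3L}$,
\[
u(T)=U(z)+U'(z)g(T)+\cQ[g]+\cG[\nu]+\Oi\cE[g]+O(\gamma_T).
\]
Moreover, on $Q_{3L}$, $\cG[\nu]=O(\gamma_T)$ if $N\le2$ and $\cG[\nu]=O(T^4\gamma_T)$ if $N\ge8$.
\end{proposition}
\begin{proof}
By \eqref{Eq:U}, the remainder $\zeta:=u-U(w)$ solves
\[
\partial_t\zeta-\Delta\zeta-a\zeta=e^{-2\tau}U''(w)|\nabla g|^2,\qquad a:=\int_0^1f'\big(U(w)+\theta\zeta\big)d\theta.
\]
We claim that
\[
\int_2^T\sup_{Q_{7L/2}}\big|a-f'(\varphi(-\tau))\big|\,dt=\Oi.
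\]
For $\tau\ge\tau_0$, this follows from \eqref{Eq:Lin}. For $\tau\le\tau_0$, we have $U(w)=\varphi(-\tau)+\Oi$ on $Q_{4L}$. Also, by \eqref{Eq:Lin}, $\varphi(-\tau_0-\varepsilon)\le u(T-\tau_0)\le\varphi(-\tau_0+\varepsilon)$ on $Q_{4L}$ for some $\varepsilon=\Oi$. Comparing $u$ with these two spatially constant solutions through \eqref{Eq:Lip}, we get $u=\varphi(-\tau)+\Oi$ on $Q_{7L/2}$. The claim follows.

We have $\exp\int_0^\tau f'(\varphi(-\tau'))d\tau'=u_*/f(\varphi(-\tau))\le Ce^\tau$. A Brownian path started in $Q_{3L}$ leaves $Q_{7L/2}$ before time $T$ with negligible probability. So, by the Feynman--Kac formula, the propagator of $\partial_t-\Delta-a$ from time $t\ge2$ to time $T$ maps a bounded function $h$ to
\begin{equation}\label{Eq:FK}
\frac{u_*}{f(\varphi(-\tau))}\Big(P_\tau h+\Oi P_\tau|h|\Big)+O(e^{-cT^2})\|h\|_\infty\quad\text{on }Q_{3L}.
\end{equation}

On $[2,T]\times Q_{4L}$ we have $U''(w)=U''(e^{-\tau})+\Oi$. Indeed, both arguments are $\Oi$ if $\tau\ge\tau_0$, and their ratio is $1+\Oi$ if $\tau\le\tau_0$. By \eqref{Eq:U}, $u_*e^{-2\tau}U''(e^{-\tau})/f(\varphi(-\tau))=\kappa(\tau)$. In view of \eqref{Eq:QE}, the source term thus contributes to $\zeta(T)$ the integral in $\cQ[g]$, with an error $\Oi\cE[g]+O(\gamma_T)$. Since $U''(1)=\kappa(0)$, we also have
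\[
U(y(T))=U(z)+U'(z)g(T)+\Big(\frac{\kappa(0)}2+\Oi\Big)g(T)^2.
\]

It remains to propagate $\zeta(2)$. By Duhamel's formula and \eqref{Eq:Sup},
\[
\zeta(2)=\int_0^2e^{2-t}P_{2-t}F(u(t))\,dt+O(T^{2N}e^{-2T}).
\]
For $t\le2$ we have $u=\rho y(1+O(t))$. As $|F'(u)|\le Cu$, it follows that $|F(\rho y)|\le C(\rho y)^2$ and $e^{-t}F(u)=F(\rho y)+O(t(\rho y)^2)$. On $Q_{3L}$,
\[
\rho^{-1}P_\tau\big((\rho y(t))^2\big)\le2\sup_x\rho y(t)\le C\min\{1,\rho T^Nt^{-N/2}\}.
\]
The integral of the right-hand side over $(0,2)$ is $O(T^3\rho)$ if $N\le2$, and $O(T^2\rho^{2/N})$ if $N\ge8$. In the latter case, its integral against $t\,dt$ is $O(T^4\rho^{4/N})$. This proves the bounds on $\cG[\nu]$. Since $f(\varphi(2-T))=e^2\rho(1+O(e^{-T}))$, it also shows that \eqref{Eq:FK} maps $\zeta(2)$ to $\cG[\nu]+O(\gamma_T)$.
\end{proof}

\subsection{Comparison with a periodic datum}
The effects that we want to detect are exponentially small, and they can be smaller than those due to the edge of the populated region. We therefore modify the maximiser inside one cube only. The next lemma allows us to cut off a datum without destroying the cancellations that make its heat flow small.

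\begin{lemma}\label{Le:Cut}
Let $\chi=P_{T^2}\chi_0$ with $|\chi_0|\le1$, and let $h$ be bounded. Then
\[
|P_t(\chi h)|\le P_1|P_{t-1}h|\qquad\text{for }1<t\le T.
\]
\end{lemma}
\begin{proof}
Let $(Z_t)$ be the Brownian motion with generator $\Delta$ started at $0$. The variable $tZ_1-Z_t$ is independent of $Z_t$ and has density $G_{t(t-1)}$. With $\chi_1:=P_{T^2-t(t-1)}\chi_0$, this gives $\E[\chi_1(x+tZ_1)\mid Z_t]=\chi(x+Z_t)$. Hence
\[
P_t(\chi h)(x)=\E\big[\chi_1(x+tZ_1)h(x+Z_t)\big]=\E\big[\chi_1(x+tZ_1)(P_{t-1}h)(x+Z_1)\big],
\]
and $|\chi_1|\le1$.
\end{proof}

With $s=2|\xi|^2$, the Fourier symbols of $\int\cQ$ and $\int\cE$, as quadratic forms in $g(0)$, are
\[
b_T(s):=\frac{\kappa(0)}2e^{-sT}+\frac s2\int_2^T\kappa(\tau)e^{-st}dt,\qquad c_T(s):=\int_1^Te^{-\tau-st}dt.
\]
A \emph{periodic competitor} is a function $\nu_\Gamma\ge0$ of mean one, periodic with respect to $\Gamma=\lambda\Lambda$ for some $\lambda\in[\frac12,1]$, and such that $\sup\rho\nu_\Gamma$ stays below a constant smaller than $1$ as $T\to\infty$. Its Fourier coefficients are denoted by $\nu_{\Gamma,\xi}$, $\xi\in\Gamma^*$. They have modulus at most one, so
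\begin{equation}\label{Eq:Per}
|P_t\nu_\Gamma-1|\le Ce^{-s_*t/2}\qquad\text{for }t\ge1.
\end{equation}

From now on $\rho\nu$ is a maximiser, translated so that $Q_L$ is a good tile. Let $\ell:=T^3$. The function
\[
\Phi(r):=\min_{z\in\R}\int_{Q_r}\cE[y-z]+e^{-T}L^N
\]
is non-decreasing, and lies between $e^{-T}L^N$ and $CT^{2N}L^N$ for $r\le2L$. The interval $[L,2L]$ contains at least $cT^{A-3}$ disjoint intervals $(r-\ell,r+\ell)$. One of them satisfies $\Phi(r+\ell)\le(1+T^{5-A})\Phi(r-\ell)$, since otherwise $\Phi$ would grow by a factor $e^{cT^2}$. We fix such an $r$ and set
\[
Q^\pm:=Q_{r\pm\ell},\qquad\Sigma:=Q^+\setminus Q^-,\qquad z:=\fint_{Q^+}y(T),\qquad g:=y-z.
\]
Then $z=1+\Oi$ and $|\Sigma|\le CT^{3-A}|Q_r|$. Since $P_\tau y(t)=y(T)$, this value of $z$ attains the minimum in $\Phi(r+\ell)$. Consequently,
\begin{equation}\label{Eq:Layer}
\int_\Sigma\cE[g]\le\Phi(r+\ell)-\Phi(r-\ell)\le T^{5-A}\Big(\int_{Q^-}\cE[g]+e^{-T}L^N\Big).
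\end{equation}
We define the localised fluctuation of $\nu$ and its spectral measure by
\[
\chi:=P_{T^2}\one_{Q_r},\qquad\sigma:=\chi(\nu-z),\qquad S_T(d\xi):=\frac{|\widehat\sigma(\xi)|^2\,d\xi}{(2\pi)^N|Q_r|}.
\]

\begin{proposition}\label{Pr:Comp}
For every periodic competitor,
\begin{multline*}
\int(b_T+T^{-2}c_T)(2|\xi|^2)\,dS_T+\fint_{Q^-}\cG[\nu]\\
\ge\sum_{\xi\in\Gamma^*\setminus\{0\}}b_T(2|\xi|^2)|\nu_{\Gamma,\xi}|^2+\fint_{Q^-}\cG[\nu_\Gamma]-C\gamma_T.
\end{multline*}
\end{proposition}
\begin{proof}
All errors will be $O(\mathcal R)$, where $\mathcal R:=T^{-3}\int_{Q^-}\cE[g]+\gamma_T|Q_r|$.

\emph{Step 1: the modified datum.} Let $\nu':=(1-\chi)\nu+z'\chi\nu_\Gamma$, with $z'$ chosen so that $\int\nu'=\int\nu$. By \eqref{Eq:Per}, $\int\chi\nu_\Gamma-|Q_r|$ is negligible, and hence so is $(z'-z)|Q_r|-\int\sigma$. As $g(T)$ has mean zero on $Q^+$,
\[
\int\sigma=\int\big(P_{T^2-T}\one_{Q_r}-\one_{Q^+}\big)g(T).
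\]
The part of this integral outside $\Sigma$ is negligible. It follows that $z'=1+\Oi$ and, by the Cauchy--Schwarz inequality, \eqref{Eq:QE} and \eqref{Eq:Layer},
\begin{equation}\label{Eq:z}
T^2(z'-z)^2|Q_r|=O(\mathcal R).
\end{equation}
In particular, $\rho\nu'$ is admissible in \eqref{Eq:P} and $\nu'$ is tame.

Put $\tilde g:=P_t\sigma$, $h:=z'P_t\nu_\Gamma-z$ and $g':=P_t\nu'-z$. Then $g'(0)=(1-\chi)g(0)+\chi h(0)$. Lemma \ref{Le:Cut}, applied to $\chi$ and to $1-\chi$, gives for $2\le t\le T$
\[
|\tilde g(t)|\le P_1|g(t-1)|,\qquad|g'(t)|\le P_1\big(|g(t-1)|+|h(t-1)|\big).
\]
Together with Lemma \ref{Le:Good} and \eqref{Eq:Per}, this shows that $g'=\Oi$ on $[T-\tau_0,T]\times Q_{3L}$. Outside $Q_{3L}$, $g'-g$ is negligible. So Proposition \ref{Pr:Exp} applies to $\nu'$ as well as to $\nu$. Using \eqref{Eq:Sup} for $1\le t\le2$, we also obtain
\begin{equation}\label{Eq:EE}
\cE[\tilde g]+\cE[g']\le C\big(\cE[g]+(z'-z)^2+e^{-s_*T}\big).
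\end{equation}

\emph{Step 2: optimality.} We have $\cJ_T(\rho\nu)\ge\cJ_T(\rho\nu')$ and $\rho|\nu-\nu'|\le\chi$. By \eqref{Eq:Lip}, the difference of the two solutions at time $T$ has a negligible integral outside $Q^+$. The integral of $(g-g')(T)$ over $Q^+$ is negligible too, since the masses agree. Proposition \ref{Pr:Exp} and \eqref{Eq:Layer}--\eqref{Eq:EE} thus yield
\[
\int_{Q^+}\big(\cQ[g]+\cG[\nu]\big)\ge\int_{Q^+}\big(\cQ[g']+\cG[\nu']\big)-C\mathcal R.
\]
By the same estimates and \eqref{Eq:QE}, each of these four terms, as well as $\cQ[\tilde g]$, has an integral $O(\mathcal R)$ over $\Sigma$.

On $Q^-$, up to negligible errors, we have $\cQ[g]=\cQ[\tilde g]$, $\cE[g]=\cE[\tilde g]$, $\cQ[g']=\cQ[h]$ and $\cG[\nu']=\cG[z'\nu_\Gamma]$. Outside $Q^+$, the integral of $\cE[\tilde g]$ is negligible. The last estimates in the proof of Proposition \ref{Pr:Exp} give $\cG[z'\nu_\Gamma]=\cG[\nu_\Gamma]+O(\gamma_T)$. Therefore
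\[
\int_{\R^N}\cQ[\tilde g]+\int_{Q^-}\cG[\nu]\ge\int_{Q^-}\big(\cQ[h]+\cG[\nu_\Gamma]\big)-C\mathcal R.
\]

By \eqref{Eq:Per} and Young's inequality, $\cQ[h]=\cQ[P_t\nu_\Gamma-1]+O(T^2(z'-z)^2+\gamma_T)$. The function $\cQ[P_t\nu_\Gamma-1]$ is periodic and $O(e^{-s_*T})$, and its mean is the sum in the statement. Finally, by Plancherel's theorem, $\int\cQ[\tilde g]=|Q_r|\int b_T\,dS_T$ and $\int\cE[\tilde g]=|Q_r|\int c_T\,dS_T$. We divide by $|Q_r|$ and use \eqref{Eq:z} and $CT^{-3}\le T^{-2}$.
\end{proof}

\subsection{The spectrum of a maximiser}
Let $K:=2$ if $N=1$ and $K:=6$ if $N=2$. For small $\delta>0$, let $\theta_\delta$ be continuous with $\one_{B_\delta}\le\theta_\delta\le\one_{B_{2\delta}}$.

\begin{lemma}\label{Le:Spec}
Along any sequence of good tiles with $T\to\infty$, and for every small $\delta>0$:
\begin{enumerate}
\item[(i)] $S_T(B_{k-\delta})\to0$;
\item[(ii)] if $N\le2$, then $\liminf S_T\big(\{k-\delta\le|\xi|\le k+\delta\}\big)\ge K$;
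\item[(iii)] if $N\ge8$, then $\liminf\fint_{Q_r}(\theta_\delta*\nu)^{2/N}\,\nu\ge v^{2/N}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $s_1\in(s_*,1)$, with $s_1<2s_0$ if $N\le2$ and $s_1<s_0$ if $N\ge8$. An integration by parts gives $\kappa(0)+s\int_0^\infty\kappa(\tau)e^{s\tau}d\tau=u_*D(s)$. Since $\kappa=O(e^{-\tau})$, we deduce that
\begin{align*}
&b_T(s)=e^{-sT}\Big(\frac{u_*}2D(s)+O(T^{-2})\Big),\quad c_T(s)\le Ce^{-sT}&&\text{for }s\le s_1,\\
&|b_T(s)|+c_T(s)\le Ce^{-s_1T}e^{-s}&&\text{for }s\ge s_1.
\end{align*}
As $\nu$ is tame,
\begin{equation}\label{Eq:Total}
\int e^{-2|\xi|^2}dS_T=|Q_r|^{-1}\|P_1\sigma\|_{L^2}^2\le CT^{2N}.
\end{equation}
So the frequencies with $s\ge s_1$ contribute $O(\gamma_T)$ to both sides of Proposition \ref{Pr:Comp}.

\medskip\noindent\textbf{The case $N\le2$.}
Choose $\lambda$ so that the $K$ shortest vectors of $\Gamma^*$ have $s=s_0+1/T$. The other non-zero vectors have $s>s_1$. Let $\nu_\Gamma$ be uniformly distributed on the balls of radius $1/T$ centred on $\Gamma$, so that $\nu_{\Gamma,\xi}\to1$ for the $K$ shortest vectors. Put
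\[
\alpha_T:=\frac{u_*D'(s_0)}{2eT}\,e^{-s_0T}.
\]
Since $\gamma_T=o(\alpha_T)$, Proposition \ref{Pr:Comp} reads
\[
\int_{\{s\le s_1\}}\alpha_T^{-1}e^{-sT}\Big(\frac{u_*}2D(s)+CT^{-2}\Big)dS_T\ge K-o(1).
\]
The integrand is at most $1+o(1)$, because $D(s)\le-c(s_0-s)$ for $s\le s_0$ and $\max_xxe^{-x}=1/e$. For fixed $\delta'>0$, it is $O(Te^{-\delta'T})$ where $s\ge s_0+\delta'$, and at most $-e^{\delta'T}$ where $s\le s_0-\delta'$. In view of \eqref{Eq:Total}, this proves (i) and (ii).

\medskip\noindent\textbf{The case $N\ge8$.}
Now $D\le-c$ on $[0,s_1]$. For fixed $\lambda<1$, the sum over $\Gamma^*$ is $o(\rho^{2/N})$. Thus
\begin{equation}\label{Eq:High}
\fint_{Q^-}\cG[\nu]\ge\fint_{Q^-}\cG[\nu_\Gamma]+c\int_{\{s\le s_1\}}e^{-sT}dS_T-o(\rho^{2/N}).
\end{equation}
Both terms $\cG$ are $O(T^2e^{-s_*T})$, which proves (i).

For an integrable $a$ with $0\le a\le1$, let $\mathcal F(a):=\int_0^\infty\!\int_{\R^N}F(P_ta)\,dx\,dt$. Since $|F'(u)|\le Cu$ and $\min\{1,t^{-N/2}\}$ is integrable, $\mathcal F$ is Lipschitz on bounded subsets of $L^1$. Let $\mathbf c$ be its supremum over the functions of mass one. It is finite, and it is positive because $F>0$ in $(0,u_*)$. By scaling,
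\begin{equation}\label{Eq:Drop}
\mathcal F(a)\le\mathbf c\Big(\int a\Big)^{1+2/N}.
\end{equation}
The times $t\ge2$ contribute at most $C(\int a)^2$ to $\mathcal F(a)$ in absolute value. We will also use that, for $x_j\ge0$ with $\sum x_j\le1$,
\begin{equation}\label{Eq:Add}
\Big|F\Big(\sum x_j\Big)-\sum F(x_j)\Big|\le C\sum_{i\ne j}x_ix_j.
\end{equation}

Take $a$ compactly supported, with mass one and $\sup a<1$. Let $v_\Gamma:=\lambda^Nv$ and
\[
\rho\nu_\Gamma(x):=\sum_{p\in\Gamma}a\big((\rho v_\Gamma)^{-1/N}(x-p)\big).
\]
By \eqref{Eq:Add}, the periodic function $\cG[\nu_\Gamma]$ has mean $u_*(\rho v_\Gamma)^{2/N}\mathcal F(a)+O(\rho)$. We insert this in \eqref{Eq:High}, and then let $\lambda\to1$ and $\mathcal F(a)\to\mathbf c$. This gives
\begin{equation}\label{Eq:GLow}
\liminf\rho^{-2/N}\fint_{Q^-}\cG[\nu]\ge u_*\mathbf c\,v^{2/N}.
\end{equation}

To bound the same quantity from above, let now $a:=\rho\nu\one_{Q_r}$. Then
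\[
\int_{Q^-}\cG[\nu]=\frac{u_*}\rho\int_0^2\!\!\int_{\R^N}F(P_ta)+o(\rho^{2/N})|Q_r|.
\]
Indeed, $(P_\tau\one_{Q^-})F(\rho y)-F(P_ta)$ has a negligible integral outside the $2\ell$-neighbourhood of $\partial Q_r$. By tameness and \eqref{Eq:Sup}, this neighbourhood produces an error $O(T^{N+5-A}\rho^{2/N})|Q_r|$.

Cut $a$ into pieces $a_j$ along a randomly shifted grid of cubes of diameter $\delta$. Two points $x,x'$ are separated with probability at most $C|x-x'|/\delta$. So, for some shift,
\begin{align*}
\sum_{i\ne j}\int_0^2\!\!\int P_ta_i\,P_ta_j&\le\frac C\delta\iint a(x)a(x')\,|x-x'|^{3-N}e^{-c|x-x'|^2}dx\,dx'\\
&\le\frac C\delta\,(\rho T^N)^{1+3/N}|Q_r|.
\end{align*}
In the last step we used $a\le1$ for $|x-x'|\le(\rho T^N)^{1/N}$, and tameness elsewhere. Tameness also gives $\sum_j(\int a_j)^2\le C(\rho T^N)^2|Q_r|$. By \eqref{Eq:Add} and \eqref{Eq:Drop},
\begin{align*}
\int_{Q^-}\cG[\nu]&\le\frac{u_*\mathbf c}\rho\sum_j\Big(\int a_j\Big)^{1+2/N}+o(\rho^{2/N})|Q_r|\\
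&\le u_*\mathbf c\,\rho^{2/N}\int_{Q_r}(\theta_\delta*\nu)^{2/N}\nu+o(\rho^{2/N})|Q_r|.
\end{align*}
Together with \eqref{Eq:GLow}, this proves (iii).
\end{proof}

\subsection{Rigidity of measures with a spectral gap}
We call a stationary random measure $\omega\ge0$ on $\R^N$ \emph{stealthy} if its mass in unit cubes is bounded by a constant and, almost surely,
\begin{equation}\label{Eq:Gap}
\int\psi\,d\omega=\int\psi\,dx\qquad\text{whenever }\widehat\psi\in\mathcal C_c^\infty(B_k).
\end{equation}
Its spectral measure $S$ is defined by $\E|\psi*\omega(0)-\int\psi|^2=\int|\widehat\psi|^2dS$ for Schwartz functions $\psi$, so that $S(B_k)=0$. Its Palm law, which describes $\omega$ as seen from a typical point, is the probability given by
\[
\E^0H(\omega):=\E\int\vartheta(x)H(\omega(x+\cdot))\,\omega(dx),
\]
where $\vartheta\ge0$ is any function of integral one. We recall some standard facts, see \cite{DVJ}. Under the Palm law, $0\in\operatorname{supp}\omega$. A property holds Palm-almost surely if and only if, almost surely, it holds for $\omega(x+\cdot)$ at $\omega$-almost every $x$. Finally,
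\begin{equation}\label{Eq:Palm}
\E^0[\psi*\omega(0)]=\widehat\psi(0)+\int\widehat\psi\,dS.
\end{equation}

\begin{proposition}\label{Pr:Rig}
Let $\omega$ be stealthy.
\begin{enumerate}
\item[(a)] If $N=1,2$, then $S(\partial B_k)\le K$.
\item[(b)] If $N=8,24$, then $\E^0[\omega(\{0\})^{2/N}]\le v^{2/N}$.
\end{enumerate}
In both cases, equality implies that $\omega\in\mathcal L$ Palm-almost surely.
\end{proposition}

Part (b) is the linear programming argument of Cohn and Elkies \cite{CE}, with space and frequency exchanged. This exchange was used for stealthy point processes by Cohen, Cohn and Viazovska \cite{CCV}. We include the proof because our measures are not known in advance to be point processes.

\begin{proof}[Proof of (a)]
For a multiplier $\mu=\widehat\psi\in\mathcal C_c^\infty(B_{2k}\setminus\{0\})$, let $X_\mu:=\psi*\omega$. Then $\E|X_\mu(x)|^2=\int|\mu|^2dS$. The derivatives of $X_\mu$ obey similar bounds, so by Sobolev's inequality $\E\sup_{B_R}|X_\mu|^2\le C_R\int|\mu|^2dS$. The same is true for $\E^0$, since $\omega$ has bounded local mass. By approximation in $L^2(S)$, the smooth stationary field $X_\mu$ is thus defined for every bounded Borel function $\mu$ supported on $\partial B_k$, and $X_\mu(x)=X_{\mu e^{i\xi\cdot x}}(0)$. We write $X_J$ when $\mu=\one_J$.

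Suppose that $\mu$ is smooth and that its support has diameter less than $k$. Choose for $\vartheta$ a Schwartz function whose Fourier transform has very small support. Then $\vartheta|X_\mu|^2$ is an admissible test function in \eqref{Eq:Gap}, and therefore
\[
\E^0|X_\mu(0)|^2=\E\int\vartheta|X_\mu|^2dx=\int|\mu|^2dS.
\]
Also $\E^0X_\mu(0)=\int\mu\,dS$ by \eqref{Eq:Palm}. Both identities extend to $\mu=\one_J$ when $J\subset\partial B_k$ is compact with diameter less than $k$, and then to increasing unions of such sets. They hold in particular if $J$ is a single point ($N=1$), or a half-open arc of angle $\pi/3$ ($N=2$). For these sets,
\[
\E^0|X_J(0)-1|^2=1-S(J).
\]
Each such $J$ belongs to a partition of $\partial B_k$ into $K$ sets of the same kind. Hence $S(\partial B_k)\le K$. In case of equality, every such $J$ satisfies $X_J(0)=1$ Palm-almost surely.

Assume that equality holds. We claim that $\omega$ is almost surely supported in a translate of a lattice $\Gamma$, triangular if $N=2$, whose dual contains a vector of length $k$. For $N=1$ this is clear, since $X_{\{k\}}(x)=e^{ikx}X_{\{k\}}(0)$ equals $1$ on $\operatorname{supp}\omega$.

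Let $N=2$, and let $\mathsf R$ be the rotation of angle $\pi/3$. Subtracting the identities $X_J(0)=1$ for two overlapping arcs, we get $X_I(0)=X_{\mathsf RI}(0)$ for every short half-open arc $I$. By uniform approximation, $X_\mu(0)=X_{\mu\circ\mathsf R}(0)$ Palm-almost surely, for every continuous $\mu$ on the circle. We apply this to $\mu=e^{i\xi\cdot x}$. It follows that, almost surely, the field $X:=X_{\partial B_k}$ is invariant under the rotation of angle $\pi/3$ about every point of $\operatorname{supp}\omega$. It equals $6$ at these points and solves $-\Delta X=k^2X$, so it is not constant.

The periods of $X$ form a closed subgroup $\Gamma\ne\R^2$ that is invariant under $\mathsf R$. It contains no line, hence is discrete. If $x_0,x_1\in\operatorname{supp}\omega$, composing the rotation about $x_1$ with the inverse rotation about $x_0$ shows that $(1-\mathsf R)(x_1-x_0)\in\Gamma$. As $1-\mathsf R=\mathsf R^{-1}$, we get $x_1-x_0\in\Gamma$. By \eqref{Eq:Gap}, the support is not a single point. So $\Gamma$ is a triangular lattice. Since $X$ is a $\Gamma$-periodic eigenfunction, $\Gamma^*$ contains a vector of length $k$. The claim is proved.

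Translate $\omega$ so that it is supported in $\Gamma$. Then $\widehat\omega$ is $\Gamma^*$-periodic, and it equals $(2\pi)^N\delta_0$ in $B_k$ by \eqref{Eq:Gap}. Hence the minimal length of $\Gamma^*$ is exactly $k$, and $\Gamma$ is a rotated copy of $\Lambda$. The balls $\xi+B_k$, $\xi\in\Gamma^*$, cover $\R^N$, so $\widehat\omega=(2\pi)^N\sum_{\xi\in\Gamma^*}\delta_\xi$. By Poisson's formula, $\omega=v\sum_{p\in\Gamma}\delta_p$.
\end{proof}

\begin{proof}[Proof of (b)]
After a dilation that preserves the mean density, $v=1$ and $k=2\pi r_0$, with $r_0=\sqrt2$ if $N=8$ and $r_0=2$ if $N=24$. By \cite[Theorem 3]{V} and \cite[Section 4 and Appendix A]{CKMRV}, there is a radial Schwartz function $h\ge0$ such that
\[
h(0)=\widehat h(0)=1,\qquad\widehat h\le0\text{ outside }B_k,\qquad h(x)=0\ \Rightarrow\ |x|^2\in2\Z,\ |x|\ge r_0.
\]
(This $h$ is the Fourier transform of the auxiliary function of these papers, in their normalisation.) By Jensen's inequality and \eqref{Eq:Palm},
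\[
\big(\E^0[\omega(\{0\})^{2/N}]\big)^{N/2}\le\E^0[\omega(\{0\})]\le\E^0[h*\omega(0)]=1+\int\widehat h\,dS\le1.
\]

In case of equality, Palm-almost surely $\omega(\{0\})=1$ and $h$ vanishes on $\operatorname{supp}\omega\setminus\{0\}$. So $\omega$ is almost surely the counting measure of a set $\Pi$ whose squared distances are even integers, at least $r_0^2$. Translate so that $0\in\Pi$. By polarisation, the inner products in $\Pi$ are integers. By \eqref{Eq:Gap}, $\Pi$ is not contained in a hyperplane. Hence $\Pi$ generates an even lattice $\Gamma$ of full rank, whose covolume $v_\Gamma$ is at least $1$.

Take a Schwartz function $\psi>0$ with $\widehat\psi$ supported in a ball so small that it lies in $B_k$ and meets $\Gamma^*$ only at $0$. By \eqref{Eq:Gap} and Poisson's formula,
\[
\int\psi=\sum_\Pi\psi\le\sum_\Gamma\psi=\frac1{v_\Gamma}\int\psi.
\]
Thus $v_\Gamma=1$ and $\Pi=\Gamma$. Up to isometry, $E_8$ is the only even unimodular lattice in dimension $8$, and $\Lambda_{24}$ is the only one in dimension $24$ with no vector of length $\sqrt2$, see \cite{CS}.
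\end{proof}

\subsection{Back to the proof}
\begin{proof}[Proof of Theorem \ref{Th:Main}]
The expansion of $V_T(m)$ is in Proposition \ref{Pr:Global}. To prove \eqref{Eq:Main}, we average over translations, in the spirit of \cite{SS}. Consider any sequence of good tiles with $T\to\infty$, and let $\omega_T:=\nu(Z+\cdot)$, where $Z$ is uniformly distributed in $Q_r$.

Let $\psi$ be a Schwartz function. Both $\psi*(\nu-z)$ and $\psi*\sigma$ are $O(T^N)$. They differ by $\Oi$ on $Q^-$, and the $L^2$ norm of $\psi*\sigma$ outside $Q^+$ is $\Oi$. Since $T^{2N}|\Sigma|=o(|Q_r|)$, we get, uniformly for $|x|\le T$,
\begin{equation}\label{Eq:Var}
\E\Big|\psi*\omega_T(x)-z\int\psi\Big|^2=\int|\widehat\psi|^2dS_T+o(1).
\end{equation}
By Lemma \ref{Le:Spec}(i), this tends to zero if $\widehat\psi\in\mathcal C_c^\infty(B_k)$.

As in \cite{GL}, choose such a $\psi$ with $\psi\ge\one_{Q_1}$. The mass of $\omega_T$ in any unit cube centred in $B_T$ is then at most a constant plus a random variable that tends to zero in $L^2$, uniformly in the cube. Farther cubes contribute $\Oi$ to the integral of a Schwartz function, by tameness. It follows that the laws of $\omega_T$ are tight, and that the squares of such integrals are uniformly integrable, with uniformly small tails.

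Along a subsequence, $\omega_T$ therefore converges in law to a random measure $\omega$. It is stationary because $r\to\infty$. Passing to the limit in \eqref{Eq:Var}, we see that $\omega$ is stealthy and that $\int|\widehat\psi|^2dS_T\to\int|\widehat\psi|^2dS$ for every Schwartz function $\psi$. Moreover, if $H$ is vaguely continuous and $0\le H(\omega)\le C+\omega(B_1)$, then
\begin{equation}\label{Eq:PalmLim}
\fint_{Q_r}H(\nu(x+\cdot))\,\nu(x)\,dx\longrightarrow\E^0H(\omega).
\end{equation}
Indeed, take $\vartheta$ continuous with compact support. Up to $O(T^{2N}/L)$, the left-hand side equals $\E\int\vartheta(x)H(\omega_T(x+\cdot))\,\omega_T(dx)$, which is the expectation of a continuous and uniformly integrable functional of $\omega_T$.

We now let $\delta\to0$ in Lemma \ref{Le:Spec}. If $N\le2$, we obtain $S(\partial B_k)\ge K$. If $N\ge8$, we use \eqref{Eq:PalmLim} with $H(\omega)=(\theta_\delta*\omega(0))^{2/N}$ and obtain $\E^0[\omega(\{0\})^{2/N}]\ge v^{2/N}$. In both cases, Proposition \ref{Pr:Rig} shows that $\omega\in\mathcal L$ Palm-almost surely. By \eqref{Eq:PalmLim} again,
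\[
\fint_{Q_r}\operatorname{dist}\big(\nu(x+\cdot),\mathcal L\big)\,\nu(x)\,dx\longrightarrow0.
\]
The sequence was arbitrary, so this convergence is uniform over the good tiles. Since $Q_L\subset Q_r\subset Q_{2L}$, we may sum over the tiles. Lemma \ref{Le:Good} gives
\[
\int_{\R^N}\operatorname{dist}\big(\nu(x+\cdot),\mathcal L\big)\,\nu(x)\,dx=o(M),
\]
which is \eqref{Eq:Main} after multiplication by $\rho$.
\end{proof}

\section{Proof of Theorem \ref{Th:Ex}}
We use the concentration-compactness method \cite{Lions}. The point is that two distant groups of individuals always help each other, because their Gaussian tails meet at low density, where $f$ is convex. This section does not rely on the previous one. Constants may now depend on $T$. We write $\cJ=\cJ_T$, $V=V_T$ and $c_0:=e^{f'(0)T}$.

\paragraph{The interaction of two data.}
For a datum $a$, let $u_a$ be the solution of \eqref{Eq:RD}. Let $p_a$ solve $-\partial_tp-\Delta p=f'(u_a)p$ with $p(T)=1$. As in \cite{NT,MNT},
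\[
\cJ'(a)b=\int p_a(0)\,b,\qquad\cJ''(a)[b,b']=\int_0^T\!\!\int f''(u_a)\,p_a\,h_bh_{b'},
\]
where $h_b$ solves the linearised equation with datum $b$. By the maximum principle, for $b\ge0$ the functions $p_a$, $h_b$ and $u_a$ are comparable to $1$, $P_tb$ and $P_ta$ respectively. If $a+b\le1$, then
\begin{align}
\cJ(a+b)-\cJ(a)-\cJ(b)&=\int_0^1\!\!\int_0^1\cJ''(\theta a+\theta'b)[a,b]\,d\theta\,d\theta',\label{Eq:I1}\\
\cJ'(a)b-c_0\int b&=\int_0^1\cJ''(\theta a)[a,b]\,d\theta.\label{Eq:I2}
\end{align}
The second identity holds for all bounded integrable $b\ge0$. Both expressions are bounded in absolute value by $C\int(\mathcal K*a)b$, where $\mathcal K:=\int_0^TG_{2t}\,dt\in L^1(\R^N)$. In particular,
\begin{equation}\label{Eq:Van}
|p_a(0)-c_0|\le C\,\mathcal K*a,\qquad\Big|\cJ(a)-c_0\int a\Big|\le C\int(\mathcal K*a)\,a.
\end{equation}
The functional $\cJ$ is Lipschitz in $L^1$, so $V$ is Lipschitz. Moreover,
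\begin{equation}\label{Eq:Super}
V(\mu+\mu')\ge V(\mu)+V(\mu'),\qquad V(\mu)>c_0\mu\quad\text{for }\mu>0.
\end{equation}
For the first inequality, place two compactly supported, almost optimal data far apart. For the second, use a datum of such small amplitude that $f''(u_a)>0$.

\paragraph{Maximisers are compactly supported.}
Let $a$ be a maximiser. Let $q$ be a unit cube at a large distance $d$ from the origin, and $b:=\one_{q\cap\{a<1\}}$, so that $\int b\ge\frac12$. Fix $t_0\in(0,T/4)$. There is $R$ such that $f''(u_{\theta a})\ge f''(0)/2$ for $t\ge t_0$, $|x|\ge R$ and $\theta\in[0,1]$. Hence, with $c,C$ independent of $t_0$,
\[
\cJ''(\theta a)[a,b]\ge c\int_{T/2}^T\!\int b\,P_{2t}a-C\int_0^{t_0}\!\!\int b\,P_{2t}a-C\int_0^T\!\!\int_{B_R}P_tb.
\]
For $t\le T/4$ and $x\in q$ we have $P_{2t}\one_q\le CG_T(x-\cdot)$, while $G_{2t}\ge cG_T$ for $T/2\le t\le T$. So the second term is at most $Ct_0$ times the first, and we absorb it by fixing $t_0$ small. The third term is at most $Ce^{-d^2/4T+Cd}$. The times $t\ge3T/4$ show that the first is at least $ce^{-d^2/6T-Cd}$.

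For large $d$, \eqref{Eq:I2} therefore gives $\cJ'(a)b>c_0\int b$, so that
\[
c_1:=\operatorname*{ess\,sup}_{\{a<1\}}p_a(0)>c_0.
\]
By optimality, $p_a(0)\ge c_1$ almost everywhere on $\{a>0\}$, since otherwise moving a small mass would increase $\cJ$. By \eqref{Eq:Van}, $p_a(0,x)\to c_0$ as $|x|\to\infty$. Hence $a$ is compactly supported.

\paragraph{Strict superadditivity.}
Let $a$ and $b$ be maximisers for masses $\mu,\mu'>0$, and translate $b$ by a large distance $d$. Their supports are compact, so $f''(u_{\theta a+\theta'b})\ge f''(0)/2$ at all times outside two balls that surround the supports and whose radius does not depend on $d$. In these balls, $P_ta\,P_tb\le Ce^{-d^2/4T+Cd}$. As above,
\[
\cJ''(\theta a+\theta'b)[a,b]\ge ce^{-d^2/6T-Cd}-Ce^{-d^2/4T+Cd}>0.
\]
By \eqref{Eq:I1}, we conclude that
\begin{equation}\label{Eq:Strict}
V(\mu+\mu')>V(\mu)+V(\mu')\quad\text{if }V(\mu)\text{ and }V(\mu')\text{ are attained.}
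\end{equation}

\paragraph{Conclusion.}
Let $(a_n)$ be a maximising sequence for a mass $\mu>0$. By \eqref{Eq:Van} and \eqref{Eq:Super}, we may translate so that $\mathcal K*a_n(0)\ge c$. A subsequence then converges weakly-$*$ in $L^\infty$ to some $a$ of mass $\mu_1\in(0,\mu]$.

Choose $R_n\to\infty$ so slowly that the masses of $a_n$ in $B_{R_n}$ and in $B_{2R_n}$ both tend to $\mu_1$, and let $a_n':=a_n\one_{B_{R_n}}$. By the bound on \eqref{Eq:I1}, $\cJ(a_n)=\cJ(a_n')+\cJ(a_n-a_n')+o(1)$. By Scheff\'e's lemma, $P_ta_n'\to P_ta$ in $L^1$ for each $t>0$. Duhamel's formula and Gronwall's lemma then give $\cJ(a_n')\to\cJ(a)$. Thus
\[
V(\mu)\le\cJ(a)+V(\mu-\mu_1)\le V(\mu_1)+V(\mu-\mu_1)\le V(\mu).
\]
So $V(\mu_1)$ is attained, and $V(\mu)=V(\mu_1)+V(\mu-\mu_1)$.

Apply this to $\mu=m$, and call $m_1$ the resulting mass. If $m_1<m$, apply it again to $m-m_1$, which gives a mass $m_2>0$. By \eqref{Eq:Strict} and \eqref{Eq:Super},
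\[
V(m)=V(m_1)+V(m_2)+V(m-m_1-m_2)<V(m),
\]
a contradiction. Hence $m_1=m$, and $V(m)$ is attained. \qed

\section{The cubic non-linearity}\label{Se:Cubic}
The cubic polynomials that satisfy \eqref{Eq:H} are
\[
f(u)=u(1-u)(1+au),\qquad a>1.
\]
For them $f''(u)=6a(\eta-u)$, with $\eta=\frac{a-1}{3a}$, and $u_*=3\eta$. The inverse of $U$ is
\[
U^{-1}(u)=C_a\,u\,(1-u)^{-\frac1{a+1}}(1+au)^{-\frac a{a+1}},
\]
and the change of variable $u=\varphi(t)$ gives
\[
D(s)=6a\int_0^{3\eta}(\eta-u)\,u^{-s}\Big(\frac u{U^{-1}(u)}\Big)^sdu.
\]
We have $\int_0^{3\eta}(\eta-u)u^{-1/2}du=0$, and $u/U^{-1}(u)$ increases in $(0,u_*)$. Hence $D(\frac12)<0$, that is, $\frac12<s_0<1$. Theorem \ref{Th:Main} therefore applies in dimensions $1$, $2$, $8$ and $24$.

The non-linearity $u(1-u)(u+\frac14)$ of \cite{MNT} corresponds to $a=4$, with lengths multiplied by $2$. In the plane, the spacing of its optimal lattice is $8\pi\sqrt{2/(3s_0)}$, which lies between $20.5$ and $29.1$. This exceeds the side of the square used for the simulations of \cite{MNT}.

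For $\theta<\frac12$, the bistable non-linearity $u(1-u)(u-\theta)$, restricted to $[\theta,1]$, also takes the above form after a change of units, with $a=(1-\theta)/\theta$. So Theorem \ref{Th:Main} describes as well the best way to reinforce a bistable population that sits at its Allee threshold.

\section{Conclusion, open problems and possible extensions}
\subsection{The fine structure of the maximisers}
Theorem \ref{Th:Main} is asymptotic and local. It allows a vanishing proportion of defects, and it allows the orientation of the lattice to vary over large distances. It is natural to ask whether maximisers form a single crystal, and what its overall shape is. The theorem also sees each droplet as a point mass. In particular, it does not decide whether maximisers take only the values $0$ and $1$, another question of \cite{MNT}.

\subsection{Other dimensions}
The proof suggests that, in every dimension, the optimal pattern is governed by one of the two extremal problems of Proposition \ref{Pr:Rig}, according to the sign of $s_0-2/N$. Among lattices, the first asks for the largest kissing number of the dual lattice, and the second for its largest packing density. In dimension three, both point to the body-centred cubic lattice. We do not know whether it is optimal among all stealthy measures.

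\subsection{Bistable non-linearities}
Theorem \ref{Th:Ex} provides maximisers for bistable releases in an empty habitat, but Theorem \ref{Th:Main} does not describe them. Its proof relies on $f'(0)>0$, which makes optimal data exponentially dilute.

\end{document}
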